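\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\ls}{\lesssim}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathcal R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathsf d}
\newcommand{\sd}{\mathsf s}
\newcommand{\we}{\langle\eta\rangle}
\newcommand{\ul}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Prandtl ansatz for MHD with rough data]{Prandtl ansatz for the MHD boundary layer with $H^s$ data, $s>2$, without compatibility conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

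\begin{abstract}
We study the high Reynolds numbers limit of two-dimensional incompressible MHD with a no-slip, perfectly conducting wall, on which the initial tangential magnetic field does not vanish. Liu, Xie and Yang justified the Prandtl ansatz in $L^\infty$ for $H^{36}$ data satisfying compatibility conditions of high order. We justify it for $H^s$ data with any $s>2$, which is the whole classical range of well-posedness of ideal MHD. The only other requirement on the wall is that the initial velocity and normal magnetic field vanish there. For $s>7/2$ the $L^\infty$ error has the optimal order, the square root of the viscosity.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

A magnetic field tangent to a wall is expected to stabilize the boundary layer of a conducting fluid. The purpose of this paper is to show that, thanks to this effect, Prandtl's description of the flow needs no more regularity than the classical theory of the ideal equations.

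In $\Omega=\mathbb T\times\mathbb R_+$, consider the magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\begin{cases}
\p_t\mathbf u^\ep+\mathbf u^\ep\cdot\nabla\mathbf u^\ep-\mathbf H^\ep\cdot\nabla\mathbf H^\ep+\nabla p^\ep=\mu\ep\Delta\mathbf u^\ep,\\
\p_t\mathbf H^\ep+\mathbf u^\ep\cdot\nabla\mathbf H^\ep-\mathbf H^\ep\cdot\nabla\mathbf u^\ep=\kappa\ep\Delta\mathbf H^\ep,\\
\nabla\cdot\mathbf u^\ep=\nabla\cdot\mathbf H^\ep=0,\qquad(\mathbf u^\ep,\mathbf H^\ep)|_{t=0}=(\mathbf u_0,\mathbf H_0),
\end{cases}
\end{equation}
for the velocity $\mathbf u^\ep=(u^\ep,v^\ep)$ and the magnetic field $\mathbf H^\ep=(h^\ep,g^\ep)$. The constants $\mu,\kappa>0$ and the data $(\mathbf u_0,\mathbf H_0)=(u_0,v_0,h_0,g_0)$ do not depend on $\ep$. The wall is no-slip and perfectly conducting:
\begin{equation}\label{bc}
(u^\ep,v^\ep,\p_yh^\ep,g^\ep)|_{y=0}=0.
\end{equation}
Let $(\mathbf u^0,\mathbf H^0,p^0)$ be the \emph{ideal flow}, that is, the solution of \eqref{mhd} with $\ep=0$ and $(v^0,g^0)|_{y=0}=0$. We denote traces on $\{y=0\}$ by a bar. In the variable $\eta=y/\sqrt\ep$, the boundary layer equations are
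\begin{equation}\label{bl}
\begin{cases}
\p_tu^p+(u^p\p_x+v^p\p_\eta)u^p-(h^p\p_x+g^p\p_\eta)h^p=\mu\p_\eta^2u^p-\overline{\p_xp^0},\\
\p_th^p+(u^p\p_x+v^p\p_\eta)h^p-(h^p\p_x+g^p\p_\eta)u^p=\kappa\p_\eta^2h^p,\\
\p_xu^p+\p_\eta v^p=\p_xh^p+\p_\eta g^p=0,\qquad(u^p,v^p,\p_\eta h^p,g^p)|_{\eta=0}=0,\\
V_b|_{t=0}=0,\qquad\lim_{\eta\to\infty}V_b=0,
\end{cases}
\end{equation}
where $V_b=(u_b,h_b)=(u^p-\overline{u^0},h^p-\overline{h^0})$. Put $(v_b,g_b)=\int_\eta^\infty\p_xV_b$. The Prandtl ansatz asserts that
\begin{equation}\label{E}
E^\ep=(\mathbf u^\ep,\mathbf H^\ep)-(\mathbf u^0,\mathbf H^0)-(u_b,\sqrt\ep v_b,h_b,\sqrt\ep g_b)\Big(t,x,\frac y{\sqrt\ep}\Big)
\end{equation}
tends to zero uniformly as $\ep\to0$.

We recall what is known. For the unsteady Navier--Stokes equations, the ansatz holds for analytic data \cite{SC}, for vorticity supported away from the wall \cite{M}, and for Gevrey perturbations of certain shear layers \cite{GMM}. In Sobolev spaces, the linearized Prandtl equations can be ill-posed \cite{GD} and the expansion can be unstable \cite{G,GN}.

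For MHD, the system \eqref{bl} was derived in \cite{GP,LXY1}. Liu, Xie and Yang \cite{LXY1} proved that it is well-posed in high order Sobolev spaces when the tangential magnetic field is non-degenerate. In \cite{LXY2}, which is the starting point of our work, they obtained $\|E^\ep\|_{L^\infty}=O(\ep^r)$ for every $r<3/8$. Their data belong to $H^m$ with $m\ge36$, and satisfy compatibility conditions up to order $[m/2]-3$ simultaneously for all small $\ep\ge0$. They remarked that these hypotheses are not optimal, and that the rate $\sqrt\ep$ should be attainable with still more regularity. Li and Xie \cite{LX} reached that rate, also for variable density, with $m\ge72$ and compatibility conditions up to order $36$. For plane parallel flows and steady flows, see \cite{DLN} and \cite{DLX}.

Our main result is the following.

\begin{thm}\label{T1}
Let $s>2$, and let $\mathbf u_0,\mathbf H_0\in H^s(\Omega)$ be divergence free and satisfy
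\begin{enumerate}[i)]
\item $\mathbf u_0(x,0)=0$ and $g_0(x,0)=0$;
\item $h_0(x,0)>0$ for all $x\in\mathbb T$.
\end{enumerate}
Then the ideal flow and a solution of \eqref{bl} exist on some interval $[0,T]$, and the following estimates hold for $t\in[0,T]$ and small $\ep$, with $T$ and $C$ independent of $\ep$. First,
\begin{equation}\label{Ra}
\|E^\ep(t)\|_{L^\infty(\Omega)}\le C\ep^{1/12}.
\end{equation}
Next, let $E_2^\ep$ denote the two normal components of $E^\ep$. For each fixed $b<1/2$,
\begin{equation}\label{Rb}
\|E^\ep(t)\|_{L^2(\Omega)}+\|E^\ep_2(t)\|_{L^\infty(\Omega)}+\|E^\ep(t)\|_{L^\infty(y\ge\ep^b)}\le C\sqrt\ep.
\end{equation}
Finally, if $s>7/2$, then
\begin{equation}\label{Rc}
\|E^\ep(t)\|_{L^\infty(\Omega)}\le C\sqrt\ep.
\end{equation}
\end{thm}

No time derivative of the solution is required to satisfy \eqref{bc} at $t=0$, and even $\p_yh_0(x,0)=0$ is not assumed.

Smallness of $T$ is used only to construct suitable profiles. We say that a solution of \eqref{bl} is \emph{of class $\sigma$} on $[0,T]$ if, for every $n$ and with $\we=1+\eta$,
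\begin{equation}\label{class}
\we^n(V_b,\p_xV_b,\p_\eta V_b)\in L^\infty_tL^2_\eta H_x^{\sigma-1},\qquad
\we^n(\p_tV_b,\p_\eta^2V_b)\in L^2_tL^2_\eta H_x^{\sigma-1}.
\end{equation}

\begin{thm}\label{T2}
Let the data be as in Theorem \ref{T1}, let $3/2<\sigma<s-1/2$, and let $T$ be any finite time. Suppose that the ideal flow belongs to $L^\infty(0,T;H^s)$, and that \eqref{bl} has a solution of class $\sigma$ on $[0,T]$ with
\begin{equation}\label{alf}
\inf\big(a_*h^p-|u^p|\big)>0,\qquad a_*=\frac{2\sqrt{\mu\kappa}}{\mu+\kappa}.
\end{equation}
Then \eqref{Ra} and \eqref{Rb} hold on $[0,T]$. If $\sigma\ge3$, so does \eqref{Rc}.
\end{thm}

The restriction \eqref{alf} is the one that limits the time interval in \cite[Section 3.2]{LXY2}.

\begin{rem}
The rate in \eqref{Rc} cannot be improved. For $\mathbf u_0=0$ and $\mathbf H_0=(e^{-y},0)$, the ideal flow is steady, $V_b=0$, and $h^\ep$ solves the Neumann heat equation. Hence $|E^\ep(t,x,0)|\sim2\sqrt{\kappa\ep t/\pi}$. Moreover, for every $s>2$, each of the three bounds in \eqref{Rb} is sharp whenever the displacement $\int_0^\infty V_b\,d\eta$ depends on $x$. This follows from \eqref{next} below.
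\end{rem}

\begin{rem}
We do not claim that the exponent $1/12$ is sharp. Whether \eqref{Rc} holds for $2<s\le7/2$ is left open. By \eqref{Rb}, this question concerns only the tangential components in the region $y<\ep^b$.
\end{rem}

Let us comment on the proof. In \cite{LXY2} the remainder is $O(\ep)$ in $L^2$, so that the dissipation absorbs the nonlinear terms. Our approximate solution is much less accurate, and the problem has to be treated as a quasilinear one. There are three ingredients.

The first is an $L^2$ estimate for the system linearized at the \emph{exact} solution. It rests on the cancellation and the divergence free multiplier discovered in \cite{LXY1,LXY2}. We write them in terms of Alinhac's good unknown \cite{A}, so that only scale invariant norms of the background enter.

The second is the fact that second differences in $x$ of a solution satisfy the linearized system with an explicit quadratic source. We subtract the second differences of the ideal flow, cut off by a corrector of Kato's type \cite{K}. This controls slightly more than $3/2$ tangential derivatives at the scale of the layer, which matches the trace regularity $H^{s-1/2}$.

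The third is a weighted estimate of the vorticity and the current outside the layer. The use of vorticity to recover normal derivatives is familiar from \cite{MR}.

Section 2 is devoted to the approximate solution, and Section 3 to the remainder and the proofs of the theorems. Appendix A solves \eqref{bl} at low regularity, and Appendix B contains the estimates of the approximation error.

\section{Construction of approximate solution}

Set $\de=\sqrt\ep$ and $\rho=\de+\min(y,1)$. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We write $\one_\ell$ for the indicator of $\{y>\ell\}$, and $\nabla^\perp=(\p_y,-\p_x)$. Implicit constants never depend on $\ep$.

For a pair of vector fields $Z=(\mathbf u,\mathbf H)$, let $Z_1=(u,h)$, $Z_2=(v,g)$ and $\curl Z=\p_yZ_1-\p_xZ_2$. All $2\times2$ matrices act on the index of the pair. Put $K=\operatorname{diag}(\mu,\kappa)$ and
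\[
A(a,b)=\begin{pmatrix}a&-b\\-b&a\end{pmatrix},\qquad B(Z,Z')=A(Z_1)\p_xZ'+A(Z_2)\p_yZ',
\]
and let $B^*(Z,Z')=B(Z,Z')+B(Z',Z)$. With $Z_{\rm in}=(\mathbf u_0,\mathbf H_0)$, the system \eqref{mhd} reads
\[
\mathcal N(Z):=\p_tZ+B(Z,Z)-\ep K\Delta Z=-(\nabla p,0),\qquad Z|_{t=0}=Z_{\rm in}.
\]
The norms of $H^r(\mathbb T)$, $L^2(\Omega)$, $L^2_yH^r_x$ and $L^2_yL^\infty_x$ are denoted by $|\cdot|_r$, $\|\cdot\|$, $\|\cdot\|_r$ and $\|\cdot\|_{2,\infty}$. For boundary layer terms we use
\[
[f]_r=\de^{-1/2}\|\langle y/\de\rangle^nf\|_r .
\]
Estimates involving $[\,\cdot\,]_r$ or $\we^{-n}$ are meant for every $n$, with constants depending on $n$. For $r>0$ we have the standard inequalities
\begin{gather}
\sup_y|f|_r\ls\|f\|_{H^{r+1/2}},\qquad\|B(F,F')\|_{H^r}\ls\|F\|_{H^{r+1}}\|F'\|_{H^{r+1}},\label{prod}\\
\sup_{y\ge\ell}|f|_r^2\le2\|\one_\ell f\|_{r_1}\|\one_\ell\p_yf\|_{r_2},\qquad r_1+r_2=2r.\label{tr}
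\end{gather}

Since $\sigma$ may be decreased, it suffices to consider the two cases
\begin{equation}\label{cases}
(\sigma,j,\gamma)=\big(\tfrac32+\beta,\,0,\,\tfrac12+\beta\big)\ \text{ with }0<\beta<\tfrac14,\qquad\text{or}\qquad(\sigma,j,\gamma)=(3,1,1),
\end{equation}
always with $\sigma<s-1/2$. In both cases $\sigma-1=j+\gamma$.

\subsection{Zeroth-order inner flow}
The following result is classical; see \cite{Se} for integer exponents. We recall the argument, since our $s$ is fractional.

\begin{prop}\label{P0}
The ideal flow $Z^0$ exists in $L^\infty(0,T;H^s)$ for some $T>0$. On any such interval, $\nabla p^0\in L^\infty_tH^s$ and $\p_t(Z^0,\nabla p^0)\in L^\infty_tH^{s-1}$.
\end{prop}

\begin{proof}
Let $\mathbb P$ be the Leray projection, acting on each field of a pair, and $\mathbb Q=1-\mathbb P$. If $\mathbf a,\mathbf b$ are divergence free and tangent to the wall, then $\mathbb Q(\mathbf a\cdot\nabla\mathbf b)=\mathbb Q(\mathbf b\cdot\nabla\mathbf a)=\nabla\pi$, where $\Delta\pi=\operatorname{tr}(\nabla\mathbf a\nabla\mathbf b)$ and $\p_y\pi|_{y=0}=0$. Therefore
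\begin{equation}\label{Q}
\|\mathbb Q(\mathbf a\cdot\nabla\mathbf b)\|_{H^r}\ls\|\mathbf a\|_{H^s}\|\mathbf b\|_{H^r},\qquad0\le r\le s.
\end{equation}
In the variables $\mathbf u\pm\mathbf H$, the operator $\p_t+B(\mathbb PZ,\cdot)$ consists of two transport operators whose fields are tangent to the wall. After extension across the wall, the usual $H^r$ transport estimates, $0\le r\le s$, apply \cite[Chapter 3]{BCD}. Thus the iteration for
\[
\p_tZ+B(\mathbb PZ,Z)=\mathbb QB(\mathbb PZ,\mathbb PZ)
\]
is bounded in $H^s$ and contracts in $L^2$ for a short time. The limit satisfies $\p_t\mathbb QZ+\mathbb QB(\mathbb PZ,\mathbb QZ)=0$, so $\mathbb QZ=0$ by an $L^2$ estimate. The magnetic part of $\mathbb QB(Z,Z)$ vanishes, so $Z$ is the ideal flow. The remaining assertions follow from the equation and \eqref{Q}.
\end{proof}

\subsection{Zeroth-order boundary layer}
The existence theorem of \cite{LXY1} requires a much smoother ideal flow, as well as compatibility conditions. We replace it by the next result, which is proved in Appendix A.

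\begin{prop}\label{PB}
There is $T>0$ such that \eqref{bl} has a solution on $[0,T]$ which satisfies \eqref{alf} and is of class $\sigma$, for each $\sigma<s-1/2$ as in \eqref{cases}.
\end{prop}

From now on we work under the hypotheses of Theorem \ref{T2}. Put $\overline V=\overline{Z^0_1}$ and
\[
d=\int_0^\infty V_b\,d\eta,\qquad\Phi_b=-\int_\eta^\infty V_b,\qquad\Phi^m=\eta\overline V+d,\qquad\Phi^p=\Phi^m+\Phi_b=\int_0^\eta(u^p,h^p).
\]
Subtracting the trace of the ideal equations from \eqref{bl} gives
\begin{equation}\label{Vb}
\p_tV_b-K\p_\eta^2V_b+\mathsf b(\Phi^m,\Phi_b)+\mathsf b(\Phi_b,\Phi^m)+\mathsf b(\Phi_b,\Phi_b)=0,
\end{equation}
where $\mathsf b(\phi,\phi')=A(\p_\eta\phi)\p_x\p_\eta\phi'-A(\p_x\phi)\p_\eta^2\phi'$. The nonlinear terms in the second equation of \eqref{bl} equal $\p_\eta(v^ph^p-u^pg^p)$. Hence, integrating the second component of \eqref{Vb} in $\eta$, we find for $d=(d_u,d_h)$ that
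\begin{equation}\label{dh}
\p_td_h+\overline{u^0}\,\p_xd_h-\overline{h^0}\,\p_xd_u=0.
\end{equation}

\subsection{First-order inner flow}

\begin{prop}\label{P1}
There is a divergence free $Z^1\in L^\infty(0,T;H^{\sigma-1/2})$, with $\p_tZ^1\in L^2(0,T;H^{\sigma-3/2})$, such that
\[
\p_tZ^1+B^*(Z^0,Z^1)=-(\nabla p^1,0),\qquad Z^1_2|_{y=0}=-\p_xd,\qquad Z^1|_{t=0}=0.
\]
\end{prop}

\begin{proof}
By \eqref{class}, $d\in L^\infty_tH^\sigma$, $\p_td\in L^2_tH^{\sigma-1}$ and $d(0)=0$. So $Z^h=\nabla^\perp e^{-y|\p_x|}d$ has the required regularity, boundary values and initial values. It is also a pair of gradients. Hence $\p_tZ^h+B^*(Z^0,Z^h)$ is a pair of gradients plus a term $f$ bilinear in $\nabla Z^0$ and $Z^h$, and $f\in L^\infty_tH^{\sigma-1/2}$. By \eqref{Q}, the linear problem
\[
\p_t\tilde Z+B(Z^0,\tilde Z)=\mathbb QB(Z^0,\mathbb P\tilde Z)-\mathbb PB(\tilde Z,Z^0)-\mathbb Pf,\qquad\tilde Z(0)=0,
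\]
has a solution in $L^\infty(0,T;H^{\sigma-1/2})$, and $\mathbb Q\tilde Z=0$ as before. For $Z^1=Z^h+\tilde Z$, the expression $\p_tZ^1+B^*(Z^0,Z^1)$ is a pair of $L^2$ gradients. Its magnetic part is divergence free, and the normal trace of that part is $-\p_x$ of the left side of \eqref{dh}. So the magnetic part is zero.
\end{proof}

\subsection{The approximate solution}
We smooth the profiles at the scale $\de$ by means of
\[
J=\chi(\de|\p_x|),\qquad If=\de^{-2}\int_{[0,\de]^2}f(\cdot+\xi)\,d\xi.
\]
Then $|Jf|_{r+a}\ls\de^{-a}|f|_r$ and $|(1-J)f|_r\ls\de^a|f|_{r+a}$ for $a\ge0$, while $\|\de If\|_{H^{r+1}}\ls\|f\|_{H^r}$. Let $\Phi^0=\int_0^yZ_1^0$ and $\Phi^1=d+\int_0^yZ_1^1$, and define
\[
\vartheta(t,x,\eta)=\de^{-1}(\Phi^0+\de I\Phi^1)(t,x,\de\eta)-\Phi^m,\qquad\mathcal F\phi=J\nabla^\perp\big(\de\phi(t,x,y/\de)\big).
\]
The approximate solution is
\begin{equation}\label{Za}
Z^a=Z^e+L,\qquad Z^e=J(Z^0+\de IZ^1)=\mathcal F(\Phi^m+\vartheta),\qquad L=\mathcal F\big(\Phi_b-\chi(\eta)\vartheta\big),
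\end{equation}
with pressure $p^a=J(p^0+\de Ip^1)$. It is divergence free. It equals $\mathcal F\Phi^p$ for $y<\de$, and so satisfies \eqref{bc}. The proof of the following proposition is given in Appendix B.

\begin{prop}\label{PA}
In both cases of \eqref{cases}, the following holds on $[0,T]$.
\begin{enumerate}[i)]
\item The two parts of $Z^a$ satisfy
\begin{equation}\label{A1}
\begin{gathered}
\|Z^e\|_{H^{\sigma+1/2}}+[L]_\sigma+[\de\p_yL]_{\sigma-1}\ls1,\qquad|L|_{\sigma-1}\ls\we^{-n},\qquad|Z_2^a|_{\sigma-1}\ls\rho,\\
\int_0^T\big(\|\p_tZ^e\|^2_{H^{\sigma-1/2}}+[\p_tL]_{\sigma-1}^2+[\ep\nabla^2L]_{\sigma-1}^2\big)dt\ls1.
\end{gathered}
\end{equation}
\item The initial error $w_{\rm in}=Z_{\rm in}-Z^a(0)=(1-J)Z_{\rm in}-L(0)$ satisfies
\begin{equation}\label{A2}
\|w_{\rm in}\|_{\sigma-1}+\|\de\nabla w_{\rm in}\|_{\sigma-1}\ls\de^{3/2},\qquad[\nabla L(0)]_0\ls1.
\end{equation}
\item Let $E^a$ be the expression \eqref{E} with $Z^a$ in place of $(\mathbf u^\ep,\mathbf H^\ep)$. Then
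\begin{equation}\label{A3}
\|E^a-\de Z^1\|\ls\de^{3/2},\qquad|E_1^a|\ls\de+\de^\gamma\we^{-n},\qquad|E_2^a|\ls\de.
\end{equation}
\item The error $\R=\mathcal N(Z^a)+(\nabla p^a,0)$ has $x$-frequencies at most $4/\de$, and $\R=\R^e+\R^l$ with
\begin{equation}\label{A4}
\|\R^e\|_{H^{\sigma-3/2}}\ls\de^2,\qquad\int_0^T[\R^l]_j^2\,dt\ls\de^{2\gamma}.
\end{equation}
\end{enumerate}
\end{prop}

\section{Estimates of the remainder and proof of the main theorems}

We drop the superscript $\ep$, and let $Z=(\mathbf u,\mathbf H)$ solve \eqref{mhd}--\eqref{bc}. By the standard two-dimensional theory \cite{ST}, this strong solution is global and unique, is smooth for $t>0$, and satisfies the energy inequality. Both $Z_{\rm in}$ and $\p_xZ_{\rm in}$ lie in $H^1$ and satisfy the Dirichlet conditions in \eqref{bc}. Hence $Z,\p_xZ\in L^2_tH^2\cap H^1_tL^2$ for fixed $\ep$, which justifies the computations below.

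The remainder $w=Z-Z^a$ is divergence free, satisfies \eqref{bc}, and solves
\begin{equation}\label{w}
\p_tw-\ep K\Delta w+(\nabla q,0)=N:=-B(Z,w)-B(w,Z^a)-\R,\qquad w(0)=w_{\rm in}.
\end{equation}
We shall use the norms
\begin{gather*}
\|m\|_+=\|m\|+\de\|\p_ym\|,\qquad\|f\|_-=\sup_{\|m\|_+\le1}(f,m),\\
\|V\|_\U^2=\sup_{i\in\mathbb N}\frac1\de\int_{i\de}^{(i+1)\de}\|V(\cdot,y)\|_{L^\infty_x}^2dy.
\end{gather*}
Clearly $\|V\|_\U\le\min(\|V\|_{L^\infty},\de^{-1/2}\|V\|_{2,\infty})$. The Sobolev inequality on intervals of length $\de$, followed by duality, gives
\begin{equation}\label{U1}
\|Vm\|\ls\|V\|_\U\|m\|^{1/2}\|m\|_+^{1/2},\qquad\|Vm\|_-\ls\|V\|_\U\|m\|.
\end{equation}
If $m|_{y=0}=0$, then integration by parts and Hardy's inequality give
\begin{equation}\label{U2}
\|\p_ym\|_-\le\de^{-1}\|m\|,\qquad\|Vm\|\ls\|(y+\de)V\|_\U\|\p_ym\|.
\end{equation}

\subsection{Key transformation and the linear estimate}
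Let $\cL=\p_t+B^*(Z,\cdot)-\ep K\Delta$, and put
\[
\mathfrak a(t)=1+\|\p_xZ\|_\U+\|\rho\p_yZ\|_\U,\qquad\mathfrak b(t)=\|\p_tZ\|_\U+\|\ep\nabla^2Z\|_\U.
\]

\begin{prop}\label{PL}
Suppose that on $[0,T']\subset[0,T]$, for constants $M$, $0<y_0\le1/2$ and $a_0<a_*$, the following hold:
\begin{enumerate}[\rm(H1)]
\item $|Z_1|\le M$ and $|Z_2|\le M\rho$ in $\Omega$, while $h\ge1/M$ and $|u|\le a_0h$ for $y\le2y_0$;
\item $\int_0^{T'}(\mathfrak a^4+\mathfrak b^2)\,dt\le M$;
\item $\|\zeta\nabla Z\|_{L^2(y<2y_0)}\le M\|\nabla\zeta\|$ whenever $\zeta|_{y=0}=0$.
\end{enumerate}
Let $W\in L^2_tH^2\cap H^1_tL^2$ be divergence free, satisfy \eqref{bc}, and solve $\cL W+(\nabla q,0)=f$. Then, with $C$ independent of $\ep$ and $T'$,
\[
\|W(t)\|^2\le C\|W(0)\|^2+C\int_0^t\|f\|_-^2,\qquad t\le T'.
\]
\end{prop}

\begin{proof}
(1) \emph{The transformation.} Write $W=(\mathbf z,\mathbf b)$, $\psi=\int_0^yb_1$ and $\chi_0=\chi(y/y_0)$. Define
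\begin{gather*}
\tilde u=\chi_0u,\qquad\tilde h=\chi_0h+1-\chi_0,\qquad a=\tilde u/\tilde h,\qquad\zeta=\psi/\tilde h,\\
\Y=\nabla^\perp(\tilde u,\tilde h)=\chi_0\p_yZ+\chi_0'(u,h-1)\mathbf e_1,\qquad\hat W=(\hat{\mathbf z},\hat{\mathbf b})=W-\zeta\Y.
\end{gather*}
Then $|a|\le a_0$, and
\begin{equation}\label{key}
\hat{\mathbf b}=\tilde h\nabla^\perp\zeta,\qquad\hat{\mathbf z}-a\hat{\mathbf b}=\mathbf z-\nabla^\perp(\tilde u\zeta).
\end{equation}
In particular $|\nabla\zeta|\ls|\hat W|$. Applying (H3) to $\psi$ and to $\zeta$ shows that $\|\hat W\|$ and $\|W\|$ are equivalent. Since $\zeta=\p_yh=0$ on the wall, $\hat W$ satisfies \eqref{bc}.

(2) \emph{The transformed equation.} Let
\[
\Upsilon=1+|\p_tZ|+|\p_xZ|+\rho|\p_yZ|+\ep|\nabla^2Z|,
\]
so that $\|\Upsilon\|_\U\ls\mathfrak a+\mathfrak b$. By \eqref{mhd} and (H1), $|\nabla p|\ls\Upsilon$. Since $\cL\p_yZ=-(\nabla\p_yp,0)$, we have $\cL\Y=-(\nabla\pi,0)+\mathcal E_1$ with $\pi=\chi_0\p_yp$. Here $\mathcal E_1$ is supported in $y_0\le y\le2y_0$, and $|\mathcal E_1|\ls\Upsilon$. With $D_t=\p_t+\mathbf u\cdot\nabla$ and $\hat q=q-\zeta\pi$, the product rule gives
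\begin{equation}\label{hatW}
\begin{aligned}
\cL\hat W+(\nabla\hat q,0)={}&f-\zeta\mathcal E_1-(\pi\nabla\zeta,0)-A(D_t\zeta,\mathbf H\cdot\nabla\zeta)\Y\\
&+\ep K(2\nabla\zeta\cdot\nabla\Y+\Delta\zeta\,\Y).
\end{aligned}
\end{equation}
Let $f_3$ be the tangential magnetic component of $f$, and $F=\int_0^yf_3$. Integrating the equation of $b_1$ from the wall yields
\[
D_t\psi+hz_2-gz_1-\kappa\ep\Delta\psi=F.
\]
We insert $\psi=\tilde h\zeta$ and use \eqref{key}. This gives
\begin{align*}
\tilde hD_t\zeta&=g\hat z_1-h\hat z_2+F-\zeta\mathcal E_2+\kappa\ep(2\nabla\tilde h\cdot\nabla\zeta+\tilde h\Delta\zeta),\\
\tilde h\,\mathbf H\cdot\nabla\zeta&=g\hat b_1-h\hat b_2,
\end{align*}
where $\mathcal E_2=(D_t-\kappa\ep\Delta)\tilde h-\mathbf H\cdot\nabla\tilde u$ has the same support and bound as $\mathcal E_1$.

The singular term $A(\hat W_2)\p_yZ$ on the left of \eqref{hatW} is thus matched by $(h/\tilde h)A(\hat W_2)\Y$ on the right, and the two are equal for $y\le y_0$. Also $|g\Y|\ls\Upsilon$, and $|\Delta\zeta|\ls|\nabla\hat W|+(1+|\nabla Z|)|\hat W|$ by \eqref{key}. We conclude that
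\begin{gather}
\p_t\hat W+B(Z,\hat W)-\ep K\Delta\hat W+(\nabla\hat q,0)=f-F\Y/\tilde h+G,\label{good}\\
|G|\ls(\Upsilon+\ep|\nabla Z|^2)|\hat W|+\Upsilon|\zeta|(1-\one_{2y_0})+\ep(1+|\nabla Z|)|\nabla\hat W|.\notag
\end{gather}

(3) \emph{The energy estimate.} Multiply \eqref{good} by $S\hat W$, where $S=A(1,a)$. This matrix is positive definite because $a_0<1$. The pressure drops out by \eqref{key}. The matrices $SA(Z_i)$ are symmetric and $\p_xA(Z_1)+\p_yA(Z_2)=0$. So the first two terms give $\frac12\frac d{dt}(S\hat W,\hat W)$ up to $O(\int\Upsilon|\hat W|^2)$.

The diffusion produces no boundary term. It gives
\[
\ep\int\mu|\nabla\hat{\mathbf z}|^2+\kappa|\nabla\hat{\mathbf b}|^2-(\mu+\kappa)a\nabla\hat{\mathbf z}:\nabla\hat{\mathbf b}\ \ge\ c\ep\|\nabla\hat W\|^2,
\]
because $a_0<a_*$, up to an error $O(\ep\int(1+|\nabla Z|)|\hat W||\nabla\hat W|)$.

Put $X=\|\hat W\|+\de\|\nabla\hat W\|$ and $X_1=\mathfrak a\|\hat W\|^{1/2}X^{1/2}$. By \eqref{U1}, $\|\rho(1+|\nabla Z|)\hat W\|\ls X_1$, and so $\|S\hat W\|_+\ls X+X_1$. The function $m=\Y\cdot S\hat W/\tilde h$ is supported in $y\le1$, so Hardy's inequality gives
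\[
|(F,m)|=\Big|\Big(f_3,\int_y^\infty m\Big)\Big|\ls\|f\|_-\|\rho m\|\ls\|f\|_-X_1.
\]
Collecting these bounds,
\[
\frac d{dt}(S\hat W,\hat W)+c\ep\|\nabla\hat W\|^2\ls(\mathfrak a+\mathfrak b)\|\hat W\|X+(X_1+\|f\|_-)(X+X_1).
\]
By Young's inequality, $\frac d{dt}(S\hat W,\hat W)\ls(\mathfrak a^4+\mathfrak b^2)\|\hat W\|^2+\|f\|_-^2$. Gronwall's inequality and (H2) complete the proof.
\end{proof}

\subsection{The a priori assumption and the vorticity}
Take $\beta$ as in the first case of \eqref{cases}, and fix
\[
\nu=\beta^2/8,\qquad0<\theta\le\nu/10,\qquad\tau=\tfrac12+\theta,\qquad R=\de^{1-\theta},\qquad R'=\de^{\beta/4}.
\]
We choose $\theta$ so small that $R\le\ep^b$, with $b$ as in \eqref{Rb}. Until the end of Subsection \ref{S34}, we assume that on some interval $[0,T']\subset[0,T]$,
\begin{equation}\label{boot}
\|w\|\le\de^{1+\beta/2},\qquad\|w\|_{1+\tau}\le\de^{1/2+\nu}.
\end{equation}
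Since $w_2=-\int_0^y\p_xw_1$, this and \eqref{A1} imply
\begin{equation}\label{first}
\|\p_xw\|_\U\ls\de^\nu,\qquad\|\p_xZ\|_\U\ls1,\qquad|w_2|_\tau\le y^{1/2}\de^{1/2+\nu},\qquad|Z_2|\ls y+\de.
\end{equation}

\begin{lem}\label{LV}
Let $\omega=\curl w$, $\de\le\ell\le1$, $n\ge1$, $\varphi=\min(y/\ell,1)^n$ and $\lambda=(\de/\ell)^n$. Then
\begin{equation}\label{ell}
\|\varphi\nabla w\|\ls\|\varphi\omega\|+\min\big(\ell^{-1}\|w\|,\ \ell^{1/2}\|w\|_{3/2}\big).
\end{equation}
Moreover, in both cases of \eqref{cases},
\begin{equation}\label{vort}
\begin{aligned}
\frac d{dt}\|\varphi\omega\|^2+c\ep\|\varphi\nabla\omega\|^2\ls{}&\|\varphi\nabla w\|^2+\|w\|^2+\de^{1+2\gamma}\\
&+\lambda^2\de^{-2}\big(\|w\|_1^2+\ep\|\nabla w\|^2+\de[\R^l]_0^2\big).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The bound with $\ell^{-1}\|w\|$ follows from the div--curl identity for $\varphi w\in H_0^1$. For the other bound, fix a Fourier mode $k$ in $x$. If $k=0$ or $|k|\ell\ge1$, it suffices to use
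\begin{equation}\label{pt}
|\nabla w|\ls|\omega|+|\p_xw|.
\end{equation}
If $0<|k|\ell<1$, let $\phi=\int_0^yw_1$. Then $\phi''-k^2\phi=\omega$, and $|\phi|\le\ell^{1/2}\|w\|$ on $[0,\ell]$. Put $\Xi=\|\varphi\omega\|+\ell^{1/2}|k|^{3/2}\|w\|$. On $(\ell,\infty)$, the Dirichlet estimate for $\phi-\phi(\ell)e^{-|k|(y-\ell)}$ and the trace inequality give
\[
\|\one_\ell\nabla w\|+|k|^{1/2}|\phi'(\ell)|\ls\Xi.
\]
On $(0,\ell)$, the $L^2$ norm of $k^2\phi$ is $O(\Xi)$, and hence so is that of $\varphi\phi''$. Since $\varphi$ is nondecreasing, $\varphi|\phi'|\le|\phi'(\ell)|+\ell^{1/2}\|\varphi\phi''\|$ there. Thus the $L^2(0,\ell)$ norm of $k\varphi\phi'$ is also $O(\Xi)$. This proves \eqref{ell}.

For divergence free fields, the commutator of $\curl$ with $B(Z,\cdot)$, applied to $w$, is bounded by $C(|\p_xZ||\nabla w|+|\nabla Z||\p_xw|)$. So the curl of \eqref{w} is
\[
\p_t\omega+A(Z_1)\p_x\omega+A(Z_2)\p_y\omega-\ep K\Delta\omega=G+\curl G',
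\]
where $G'=-B(w,L)-\R^l-(1-I)\R^e$ and
\[
|G|\ls(1+|\p_xL|+|\p_xw|)|\nabla w|+|\nabla L||\p_xw|+|w||\nabla^2Z^e|+|\nabla I\R^e|.
\]
By \eqref{A4}, $\|\nabla I\R^e\|+\de^{-1}\|(1-I)\R^e\|\ls\de^{1/2+\gamma}$. By \eqref{tr} and the monotonicity of $\varphi$,
\[
\|\varphi w\nabla^2Z^e\|\ls\sup_y\big(\varphi|w|_{1/2}\big)\|\nabla^2Z^e\|_\beta\ls\|\varphi\nabla w\|+\|w\|.
\]
Further, \eqref{A1}, \eqref{U1} and \eqref{U2} give
\begin{equation}\label{BwL}
\|\we^nB(w,L)\|\ls\|w\|_++\|\p_xw\|.
\end{equation}
Since $\varphi\le\lambda\eta^n$, it follows from \eqref{U1} and \eqref{first} that $\|\varphi G\|_-^2+\de^{-2}\|\varphi G'\|^2$ is bounded by the right side of \eqref{vort}.

Now multiply the equation by $\varphi^2\omega$, which vanishes on the wall. We have $(y+\de)\varphi'\ls\varphi+\lambda$. So the terms in which a derivative falls on the weight are controlled through
\[
\|Z_2\varphi'\omega\|+\de\|\varphi'\omega\|\ls\|\varphi\omega\|+\lambda\|\omega\|.
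\]
The source contributes at most
\[
C\big(\|\varphi G\|_-+\de^{-1}\|\varphi G'\|\big)\big(\|\varphi\omega\|+\lambda\|\omega\|+\de\|\varphi\nabla\omega\|\big).
\]
Young's inequality gives \eqref{vort}.
\end{proof}

We apply the lemma with $n\theta\ge3$ and $\ell=R$ or $R'$, so that $\lambda\le\de^3$. The last bracket in \eqref{vort} has a bounded time integral, by the energy inequality for $Z$ and Proposition \ref{PA}. Also $\|\varphi\omega(0)\|\ls\de^{1+\beta}$ by Proposition \ref{PA} ii). Hence \eqref{ell}, \eqref{boot} and Gronwall's inequality give
\begin{equation}\label{out}
\sup_t\|\one_\ell\nabla w\|+\de\|\one_\ell\nabla\omega\|_{L^2_tL^2}\ls
\begin{cases}\de^{1+\nu-\theta},&\ell=R,\\ \de^{1+\beta/4},&\ell=R'.\end{cases}
\end{equation}
By interpolation in $x$,
\begin{equation}\label{out2}
\|\one_R\omega\|_{L^2_tL^2_yH^\tau_x}\ls\de^{1/2+\nu-2\theta},\qquad\|\one_{R'}\omega\|_{L^2_tL^2_yH^\tau_x}\ls\de^{1/2+\beta/4-\theta}.
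\end{equation}
Splitting frequencies at $1/\de$, we get
\[
\|\one_Rw\|_{2\tau}\ls\de^{-2\theta}\|\one_Rw\|_1+\de^{\tau-2\theta}\|w\|_{1+\tau}\ls\de^{1+\nu-3\theta}.
\]
We use \eqref{tr} for $y\ge R$ and \eqref{first} for $y\le R$, and obtain
\begin{equation}\label{sup}
\sup_{y\ge R}|w|_\tau+\sup_{y\ge0}|w_2|_\tau\ls\de^{1+\nu-2\theta},\qquad|Z_2|_\tau\ls\rho.
\end{equation}

\subsection{Estimates of the coefficients}

\begin{lem}\label{LP}
Under \eqref{boot} we have $\|w\|_{L^\infty}\ls\de^{1/6}$. For small $\ep$, {\rm(H1)--(H3)} hold with constants independent of $\ep$ and $T'$.
\end{lem}

\begin{proof}
Multiply \eqref{w} by $\p_tw$, and use the $H^2$ estimates for the Stokes operator and the Laplacian on each Fourier mode. For $0\le r\le1$ this gives
\begin{equation}\label{max}
\sup_t\|\de\nabla w\|_r^2+\int\big(\|\p_tw\|_r^2+\|\ep\nabla^2w\|_r^2\big)dt\ls\|\de\nabla w_{\rm in}\|_r^2+\int\|N\|_r^2\,dt.
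\end{equation}
Call the left side $P^2$ when $r=\tau$. Since $H^\tau(\mathbb T)$ is an algebra, \eqref{A1} and \eqref{sup} yield
\begin{align*}
\|N\|_\tau\ls{}&\|w\|_{1+\tau}+\sup_y|w|_\tau\|\p_x(w+L)\|_\tau+\|\rho\p_yw\|_\tau\\
&+\sup_y|w_2|_\tau\|\p_yL\|_\tau+\|\R\|_\tau.
\end{align*}
The second term is $\ls(\|w\|_\tau P)^{1/2}$ by \eqref{tr}. By \eqref{pt} and interpolation in $y$, the third is
\[
\ls\de^{-\theta}\|w\|_\tau^{1/2}\|\ep\p_y^2w\|_\tau^{1/2}+\|\one_R\omega\|_\tau+\|w\|_{1+\tau}.
\]
The fourth is $\ls\de^{1/2+\nu-2\theta}$. The fifth is $\ls\de^{1+\beta-\tau}$ in $L^2_t$, by Proposition \ref{PA} iv). Using \eqref{out2} and absorbing $P$, we find
\begin{equation}\label{P}
P\ls\de^{1/2+\nu-2\theta}.
\end{equation}
Interpolation in \eqref{boot} gives $\|w\|_\tau\le\de^{5/6}$. By \eqref{tr},
\[
\|w\|_{L^\infty}^2\ls\|w\|_\tau\|\p_yw\|_\tau\ls\de^{5/6-1/2}=\de^{1/3}.
\]
With \eqref{A3}, it follows that $Z_1=(u^p,h^p)(t,x,y/\de)+O(y+\de^{1/6})$. So (H1) follows from \eqref{alf} and \eqref{sup}, if $y_0$ is fixed small enough.

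The contribution of $Z^a$ to (H2) is bounded by \eqref{A1}; here we use $\|\ep\nabla^2Z^e\|_\U\ls\de^{3/2-\tau}$. The terms $\p_xw$, $\p_tw$ and $\ep\nabla^2w$ are covered by \eqref{first} and \eqref{P}. Moreover,
\begin{equation}\label{near}
\|(1-\one_R)\rho\nabla w\|_\U\ls R\de^{-3/2}P\ls\de^{\nu-3\theta}.
\end{equation}
By \eqref{pt}, only $\one_R\omega$ remains. For this term, \eqref{out} gives
\[
\int\|\one_R\omega\|_\U^4\,dt\ls\de^{-2}\int\|\one_R\omega\|^2\|\one_R\omega\|_1^2\,dt\ls1.
\]

In (H3), the contributions of $\nabla Z^a$ and $(1-\one_R)\nabla w$ are bounded by \eqref{U2}, \eqref{A1} and \eqref{near}. The rest is at most
\[
C\sup_{y<2y_0}|\zeta|_{1/4}\|\one_R\nabla w\|_{1/4}\ls\|\nabla\zeta\|\,\|\one_R\nabla w\|^{1/2}\|\nabla w\|_\tau^{1/2}\ls\de^{1/4}\|\nabla\zeta\|.\qedhere
\]
\end{proof}

\subsection{Energy estimates for $w$ and its second differences}\label{S34}

\begin{prop}\label{PE}
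Under \eqref{boot}, we have $\|w\|\ls\de^{1/2+\gamma}$ in both cases of \eqref{cases}, and $\|w\|_{1+\tau}\ls\de^{1/2+3\nu/2}$.
\end{prop}

\begin{proof}
(1) \emph{The $L^2$ estimate.} We have $\cL w+(\nabla q,0)=B(w,w)-\R$, and
\[
B(w,w)=A(w_1)\p_xw+A(\p_xw_1)w+\p_y\big(A(w_2)w\big).
\]
By \eqref{U1}, \eqref{U2}, \eqref{first} and \eqref{sup}, $\|B(w,w)\|_-\ls\|w\|$. Proposition \ref{PL}, \eqref{A2}, \eqref{A4} and Gronwall's inequality give the first assertion.

(2) \emph{The equation for second differences.} From here on $\sigma=3/2+\beta$. For $0<\alpha\le1$, put $\dd_\pm F=F(x\pm\alpha)-F(x)$ and $\sd=\dd_++\dd_-$. We write $\dd$ for either of $\dd_\pm$. Then
\[
|\sd F|_0\ls\alpha^\sigma|F|_\sigma,\qquad|\dd F|_0\ls\alpha^{\sigma-1}|F|_{\sigma-1},\qquad\|\dd F\|_{L^\infty_x}\le\alpha\|\p_xF\|_{L^\infty_x},
\]
and we have the exact identity
\begin{equation}\label{id}
\sd B(F,F)=B^*(F,\sd F)+\sum_\pm B(\dd_\pm F,\dd_\pm F).
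\end{equation}
Let $Y=JZ^0$ and $\mathcal T=\p_t+B(Y,\cdot)$. Then
\begin{equation}\label{Y}
\sup_y\big(|Y|_\sigma+|\nabla Y|_{\sigma-1}+|\nabla p^0|_\sigma\big)+\de^{1/2}\|\nabla Y\|_\sigma\ls1.
\end{equation}
The error $r^0=\mathcal TY+(\nabla Jp^0,0)$ is $O(\de^2)$ in $H^\beta$, by \eqref{cet} below. Its frequencies are $O(1/\de)$, so $\|r^0\|_\sigma\ls\de^{1/2}$. With $\chi_R=\chi(y/R)$, set
\begin{gather*}
\Psi=\int_0^y\sd Y_1,\qquad\Gamma=\nabla^\perp(\chi_R\Psi),\qquad\tilde Y=\sd Y-\Gamma,\\
W=\sd Z-\tilde Y,\qquad D=Z-Y=\de JIZ^1+L+w.
\end{gather*}
Since $\tilde Y$ vanishes for $y<R$, the field $W$ satisfies \eqref{bc}. Applying \eqref{id} to $Z$ and to $Y$, we get
\begin{equation}\label{W2}
\begin{aligned}
\cL W+(\nabla q',0)={}&-\sd r^0+\mathcal T\Gamma+B(\Gamma,Y)+\ep K\Delta\tilde Y-B^*(D,\tilde Y)\\
&-\sum_\pm\big(B(\dd_\pm D,\dd_\pm Y)+B(\dd_\pm Z,\dd_\pm D)\big).
\end{aligned}
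\end{equation}
In $y>R$, the norms of $L$ in \eqref{A1} are smaller than any power of $\de$. Also $\|\p_x(D-L)\|_\tau\ls\de^{1/2+\nu}$, and $R/\de\le\de^{-\nu}$. Together with Proposition \ref{P1}, \eqref{out} and \eqref{sup}, this gives
\begin{gather}
\|\one_RD\|_{L^\infty}+\|\one_R\nabla D\|\ls\de,\qquad\|D-w\|_\sigma+\|\one_R\nabla(D-w)\|_{\sigma-1}\ls\de^{1/2},\label{D1}\\
\|\min(\we,R/\de)\p_xD\|_{2,\infty}\ls\de^{1/2},\qquad\|\one_R\p_xD\|_\U\ls\de^\nu.\label{D2}
\end{gather}

(3) \emph{The first line of \eqref{W2}.} Put $\mathfrak e=R^{1/2}\alpha^\sigma$. We have $\|\sd r^0\|\ls\mathfrak e$. From \eqref{Y}, the bound $|\Psi|_0\ls y\alpha^\sigma$ and Bernstein's inequality,
\[
\|\Gamma\|+\de\|\nabla\tilde Y\|\ls\mathfrak e,\qquad\|\tilde Y\|_{L^\infty}\ls\de^{-1/2}\alpha^\sigma.
\]
By \eqref{D1}, \eqref{U2} and the frequency localization of $\tilde Y$, it follows that
\[
\|B(\Gamma,Y)\|+\|\ep\Delta\tilde Y\|_-+\|B^*(D,\tilde Y)\|\ls\mathfrak e.
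\]
For $\mathcal T\Gamma$ we use the equation of $Y$, which avoids a loss of one derivative. By \eqref{id},
\[
\mathcal T\sd Y=\sd r^0-(\nabla\sd Jp^0,0)-B(\sd Y,Y)-\sum_\pm B(\dd_\pm Y,\dd_\pm Y).
\]
Thus $\|\mathcal T\sd Y\|_{L^2(y<2R)}\ls\mathfrak e$ by \eqref{Y}. The function $\mathcal T\Psi$ vanishes on the wall, and $|\p_y\mathcal T\Psi-\mathcal T\sd Y_1|\ls|\nabla\Psi|=|\sd Y|$. Hence $\|\mathcal T\Psi\|_{L^2(y<2R)}\ls R\mathfrak e$. Since $|Y_2|\ls y$, the formula
\[
\mathcal T\Gamma=\chi_R\mathcal T\sd Y+\chi_R'\mathcal T\Psi\,\mathbf e_1+A(Y_2)\big(\chi_R'\sd Y+\chi_R''\Psi\mathbf e_1\big)
\]
gives $\|\mathcal T\Gamma\|\ls\mathfrak e$.

(4) \emph{The second line of \eqref{W2}.} First,
\[
\|B(\dd D,\dd Y)\|\ls\|\dd D\|_{2,\infty}\sup_y|\nabla\dd Y|_0\ls\mathfrak e.
\]
Next let $F=\dd Z$, $F'=\dd D$ and $\mathfrak n=\mathfrak e+\alpha\|\dd\p_xw\|$. By \eqref{D1}, $\alpha\|\p_xF'\|\ls\mathfrak n$. We decompose
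\begin{align*}
B(F,F')={}&\big\{A(F_1)\p_xF'+\chi_RA(\p_xF_1)F'\big\}+\big\{\p_y(\chi_RA(F_2)F')-\chi_R'A(F_2)F'\big\}\\
&+(1-\chi_R)A(F_2)\p_yF'\ =:\ I_1+I_2+I_3.
\end{align*}
Since $\p_xF_1=\dd\p_xY_1+\p_xF_1'$, the estimates \eqref{U1}, \eqref{first} and \eqref{D2} give $\|I_1\|_-\ls\mathfrak n$. For the same reason,
\[
|F_2|_0\le\int_0^y|\p_xF_1|_0\ls y\alpha^{\sigma-1}+y^{1/2}\|\p_xF'\|\ls(y+\de)\de^{-1/2}\mathfrak n/\alpha.
\]
Therefore \eqref{U2} and \eqref{D2} give
\[
\|I_2\|_-\ls\de^{-1}\big\||F_2||F'|\big\|_{L^2(y<2R)}\ls\mathfrak n.
\]
The function $\p_xZ_2^0$ is $\beta$-H\"older continuous and vanishes on the wall. Hence $|\p_xY_2|\ls(R')^\beta=\de^{2\nu}$ for $y\le R'$. With \eqref{D2}, this shows that $\|(\one_R-\one_{R'})F_2\|_\U\ls\alpha\de^\nu$. By \eqref{U1}, \eqref{D1} and \eqref{pt},
\[
\|I_3\|_-\ls\alpha\|(\de^\nu\one_R+\one_{R'})\dd\p_yD\|\ls\mathfrak n+\alpha\|\dd\varpi\|,\qquad\varpi:=(\de^\nu\one_R+\one_{R'})\omega.
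\]
Note that $\int\|\varpi\|_\tau^2\,dt\ls\de^{1+3\nu}$, by \eqref{out2}.

(5) \emph{Conclusion.} We have $\|W-\sd w\|\ls\mathfrak e$ by \eqref{D1}, and $\|\sd w_{\rm in}\|\ls\mathfrak e$ by \eqref{A2}. So Proposition \ref{PL} yields
\[
\|\sd w(t)\|^2\ls R\alpha^{2\sigma}+\alpha^2\int_0^t\big(\|\dd_+\p_xw\|^2+\|\dd_+\varpi\|^2\big).
\]
Let $\alpha_0=\de^{1/4}$. By Plancherel's theorem,
\[
\|w\|_{1+\tau}^2\ls\alpha_0^{-2-2\tau}\|w\|^2+\int_0^{\alpha_0}\frac{\|\sd w\|^2}{\alpha^{3+2\tau}}\,d\alpha,\qquad\int_0^{\alpha_0}\frac{\|\dd_+F\|^2}{\alpha^{1+2\tau}}\,d\alpha\ls\|F\|_\tau^2.
\]
Both $\alpha_0^{-2-2\tau}\de^2$ and $R\alpha_0^{2(\beta-\theta)}$ are at most $\de^{1+3\nu}$. Consequently
\[
\|w(t)\|_{1+\tau}^2\ls\de^{1+3\nu}+\int_0^t\|w\|_{1+\tau}^2,
\]
and Gronwall's inequality ends the proof.
\end{proof}

\subsection{Proof of the main theorems}
By Propositions \ref{P0} and \ref{PB}, Theorem \ref{T1} follows from Theorem \ref{T2}.

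\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{A2} and interpolation, $\|w_{\rm in}\|\ls\de^{3/2}$ and $\|w_{\rm in}\|_{1+\tau}\ls\de^{1/2+\beta-\theta}$. So for small $\ep$, \eqref{boot} holds strictly at $t=0$. Both norms are continuous in time, and Proposition \ref{PE} improves both bounds by a positive power of $\de$. Hence \eqref{boot} and all its consequences hold on $[0,T]$.

Since $E^\ep=E^a+w$, the estimate \eqref{Ra} follows from \eqref{A3} and Lemma \ref{LP}. The two uniform bounds in \eqref{Rb} follow from \eqref{A3} and \eqref{sup}. The $L^2$ bound holds in the more precise form
\begin{equation}\label{next}
\|E^\ep-\sqrt\ep Z^1\|\ls\ep^{(1+\beta)/2}.
\end{equation}
Note that $Z_2^1\not\equiv0$ when $\p_xd\not\equiv0$.

It remains to prove \eqref{Rc}, so let $(\sigma,j,\gamma)=(3,1,1)$. We already know that $\|w\|\ls\de^{3/2}$. Put $\mathcal E=\|w\|_1^2+\|\rho\nabla w\|^2$. Differentiating the equations of $Z$ and $Z^a$ in $x$ gives
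\[
\cL\p_xw+(\nabla\p_xq,0)=-\p_x\R-B^*(\p_xZ^a,w).
\]
By \eqref{A1}, $|\p_xZ_2^a|\ls\rho$ and
\[
\|\p_xZ^a\|_{L^\infty}+\|\nabla\p_xZ^e\|_{L^\infty}+\|\p_x^2L\|_\U+\|(y+\de)\p_y\p_xL\|_\U\ls1.
\]
Thus $\|B^*(\p_xZ^a,w)\|_-^2\ls\mathcal E$. Likewise, (H1) and \eqref{BwL} give $\|N+\R\|^2\ls\mathcal E$. We now apply Proposition \ref{PL} to $\p_xw$, the estimate \eqref{max} with $r=0$, and Lemma \ref{LV} with $\ell=n=1$, for which $\lambda=\de$. Together they give $\mathcal E(t)\ls\de^3+\int_0^t\mathcal E$. Hence $\mathcal E\ls\de^3$.

Let $\mathsf A\ge0$ be the self-adjoint operator defined by the form $\ep(K\nabla F,\nabla F)$ on divergence free $H^1$ pairs that satisfy the Dirichlet conditions in \eqref{bc}. It commutes with $\p_x$. Write $w=w'+w''$, where
\[
w'=e^{-t\mathsf A}w_{\rm in}-\int_0^te^{-(t-t')\mathsf A}\mathbb P\R\,dt',\qquad w''=\int_0^te^{-(t-t')\mathsf A}\mathbb P(N+\R)\,dt'.
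\]
By \eqref{A2} and \eqref{A4}, $\|w'\|_1+\|\mathsf A^{1/2}w'\|_1\ls\de^{3/2}$. Hence also $\|w''\|_1\ls\de^{3/2}$. The operator norm of $\mathsf A^{3/4}e^{-t\mathsf A}$ is $O(t^{-3/4})$, so $\|\mathsf A^{3/4}w''\|\ls\de^{3/2}$. Therefore
\[
\|\mathsf A^{1/2}w''\|_{1/3}\le\|\mathsf A^{3/4}w''\|^{2/3}\|w''\|_1^{1/3}\ls\de^{3/2}.
\]
It follows that $\|\de\nabla w\|_{1/3}\ls\de^{3/2}$. Finally, by \eqref{tr},
\[
\|w\|_{L^\infty}^2\ls\sup_y|w|_{2/3}^2\ls\|w\|_1\|\p_yw\|_{1/3}\ls\de^2.
\]
With \eqref{A3}, this is \eqref{Rc}.
\end{proof}

\appendix
\section{Proof of Proposition \ref{PB}}

We use the magnetic flux $\xi=\int_0^\eta h^p$ as the normal variable, a device introduced in \cite[Section 5]{LXY1}. Let $m=s-1/2>3/2$, $\mathsf h=h_0(\cdot,0)$, $V_0=(0,\mathsf h)$ and $\mathsf f=(-\overline{\p_xp^0},0)$. By Proposition \ref{P0}, $\overline V$ and $\mathsf f$ belong to $L^\infty_tH^m$, and their time derivatives to $L^\infty_tH^{m-1}$. We seek $V=(u,h)(t,x,\xi)$ such that
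\begin{equation}\label{flux}
\begin{gathered}
V_t+A(V)V_x-(h^2KV_\xi)_\xi=\mathsf f+Q(V),\qquad Q(V)=-hh_\xi\big((\mu+\kappa)u_\xi,\,2\kappa h_\xi\big),\\
(u,h_\xi)|_{\xi=0}=0,\qquad V|_{t=0}=V_0.
\end{gathered}
\end{equation}

(1) \emph{Existence for \eqref{flux}.} With $e_i=e^{-|\xi-i|}$, $i\in\mathbb N$, and $T\le1$, define
\begin{gather*}
\ul f_r^2=\sup_{i,t}\int e_i|f|_r^2\,d\xi,\qquad\{f\}_r^2=\sup_i\int_0^T\!\!\int e_i|f|_r^2\,d\xi\,dt,\qquad N_r(f)=\ul f_r+\{f_\xi\}_r,\\
\mathsf M(V)=N_m(V)+N_{m-1}(V_t)+\ul{V_{\xi\xi}}_{m-1}.
\end{gather*}
Let $\mathcal B$ be the set of $\tilde V$ that satisfy the initial and boundary conditions and $\mathsf M(\tilde V)\le M$. For such $\tilde V$ we have $\ul{\tilde V-V_0}_{m-1}\le TM$. Interpolation in $\xi$ gives
\[
\sup_{t,\xi}\big(|\tilde V-V_0|_{m-1}+|\tilde V_\xi|_{m-1}\big)\ls\iota:=T^{1/4}M.
\]
We take $\iota\le1$ and put $G(V)=(h^2-\mathsf h^2)KV_\xi$. By the tame product estimate in $x$, the functions $G=G(\tilde V)$ and $Q=Q(\tilde V)$ satisfy
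\begin{equation}\label{GQ}
\begin{gathered}
|(G,Q)|_m\ls\iota\big(1+|\tilde V|_m+|\tilde V_\xi|_m\big),\qquad|(G_t,Q_t)|_{m-1}\ls\iota\big(|\tilde V_t|_{m-1}+|\tilde V_{t\xi}|_{m-1}\big),\\
|(G_\xi,Q)|_{m-1}\ls\iota\big(1+|\tilde V_{\xi\xi}|_{m-1}\big).
\end{gathered}
\end{equation}

Let $\mathcal P=\p_t+A(\tilde V)\p_x-\mathsf h^2K\p_\xi^2$, $\Lambda=(1-\p_x^2)^{1/2}$ and $r\in\{m-1,m\}$. Since $m>3/2$, we have the standard commutator estimate $|[\Lambda^r,a]f|_0\ls|a|_m|f|_{r-1}$. Give $H^r$ the inner product $(f,f')_r=(\Lambda^rf,\Lambda^rf')+C_0(f,f')$. For $C_0$ large,
\[
(\mathsf h^2f,f)_r\ge c|f|_r^2,\qquad|(A(\tilde V)W_x,W)_r|\ls|\tilde V|_m|W|_r^2.
\]
Suppose that $\mathcal PW=f_0+\p_\xi f_1+A(f_2)f_3$, with the boundary conditions of \eqref{flux}, and that the second component of $f_1$ vanishes at $\xi=0$. We test with $e_iW$ and use the Sobolev inequality on unit intervals in $\xi$. This gives
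\begin{equation}\label{lin}
N_r(W)\le Ce^{C(M)T}\Big(\sup_\xi|W(0)|_r+\{f_0\}_r+\{f_1\}_r+T^{1/2}\ul{f_2}_r\ul{f_3}_r\Big),
\end{equation}
where $C$ does not depend on $M$.

Define $V$ by $\mathcal PV=\mathsf f+Q+G_\xi$, with the initial and boundary conditions of \eqref{flux}. This linear problem is solved by Fourier truncation in $x$, which gives a parabolic system on the half line and preserves \eqref{lin}. Since $V_0$ satisfies the boundary conditions, we may differentiate once in time, with $V_t(0)=\mathsf f(0)-A(V_0)\p_xV_0\in H^{m-1}$. No boundary condition on $V_t(0)$ is needed.

Apply \eqref{lin} to $V$ with $r=m$. Then apply it to $V_t$ with $r=m-1$, the extra source being $-A(\tilde V_t)V_x$. Finally, read off $V_{\xi\xi}$ from the equation. By \eqref{GQ},
\[
\mathsf M(V)\le Ce^{C(M)T}(1+\iota M).
\]
So $\mathcal B$ is mapped into itself if $M$ is large and then $T$ is small. The difference of two images satisfies the same type of equation as $V_t$, with zero data. Hence
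\[
N_{m-1}(V-V')\le Ce^{C(M)T}(\iota+T^{1/2}M)N_{m-1}(\tilde V-\tilde V').
\]
By weak compactness, $\mathcal B$ is complete for this distance. We obtain a solution $V\in\mathcal B$ of \eqref{flux}. For small $\iota$ it satisfies $\inf(a_*h-|u|)>0$.

(2) \emph{Decay.} The function $f=V-\overline V$ vanishes at $t=0$ and solves
\[
f_t+A(V)f_x+A(f)\overline V_x-(h^2Kf_\xi)_\xi=Q(V)=O(|f_\xi|).
\]
Test this equation in $L^2$ with $\min(e^\xi,e^{2i-\xi})f$. The boundary term is bounded. The term containing $V_x$ is absorbed as in \eqref{lin}. Letting $i\to\infty$, we get $e^{\xi/2}f\in L^\infty_tL^2$.

We say that a function \emph{decays} in a given space if its norm on the strip $\mathbb T\times(i,i+2)$ is $O(e^{-ci})$. This is meant uniformly in $t$, unless a time norm is indicated. By interpolation, $f$ decays in $L^2_\xi H^\sigma_x$, and $f_\xi$ decays in $L^\infty_\xi H^{\sigma-1}_x$.

(3) \emph{Return to the variable $\eta$.} Define
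\[
\eta=\mathsf y(t,x,\xi)=\int_0^\xi\frac{d\xi'}h,\qquad g=h\mathsf y_x,\qquad v=\mathsf y_t+u\mathsf y_x+\kappa h_\xi.
\]
The derivatives in the variables $(t,x,\eta)$ become $\p_t-h\mathsf y_t\p_\xi$, $\p_x-g\p_\xi$ and $h\p_\xi$. The second equation of \eqref{flux} is equivalent to $(1/h)_t+(u/h)_x=-\kappa h_{\xi\xi}$, and both divergence conditions follow by direct differentiation. The material derivative becomes $\p_t+u\p_x+\kappa hh_\xi\p_\xi$, and the derivative along the magnetic field becomes $h\p_x$. Therefore \eqref{flux} turns into \eqref{bl}. In these coordinates,
\begin{equation}\label{chain}
V_b=f,\qquad\p_xV_b=f_x-gf_\xi,\qquad\p_\eta V_b=hf_\xi.
\end{equation}
Moreover, $\mathsf y$ is comparable to $\xi$, and $|g|_{m-1}\ls1+\xi$.

Suppose first that $\sigma<2$. On the strips, $f$ is bounded in the isotropic space $H^{\min(m,2)}$, so $f$ and $f_x$ decay in $H^{\sigma-1}$. The functions $gf_\xi$ and $hf_\xi$ decay in $L^2_\xi H_x^{\sigma-1}$ and grow at most polynomially in $H^1_\xi L^2_x$. So they also decay in $H^{\sigma-1}$. The change of variables is bi-Lipschitz on each strip, with polynomially growing constants. It therefore preserves $H^{\sigma-1}$, up to such constants. This proves the first part of \eqref{class}.

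Suppose now that $\sigma=3<m$, and put $W=V_{\xi\xi}$. Differentiating \eqref{flux} once in $\xi$ shows that $W_\xi$ is bounded in $L^2_tL^2_\xi H_x^{m-1}$ on the strips. So $W$ is bounded in $L^6_{t,x,\xi}$ there. By interpolation, $W$ decays in $L^2_tL^2_\xi H^1_x$ and in $L^4_{t,x,\xi}$. Differentiating twice gives
\[
|W_t-h^2KW_{\xi\xi}|\ls|W_x|+|W|+|W|^2+|V_\xi|(1+|W_\xi|),\qquad W|_{t=0}=0.
\]
The right side decays in $L^2_tL^2$. We apply the local $H^1_\xi$ energy estimate for this one-dimensional parabolic equation to $W$ for $i\ge1$, and to $\xi W$ near the wall. It shows that $\xi W$ decays in $H^1_\xi L^2_x$. Hence $\xi W_\xi$ decays in $L^2$ and, by interpolation, $W$ decays in $L^2_\xi H^1_x$.

Now apply $\p_x-g\p_\xi$ at most twice to the functions in \eqref{chain}. The derivative $W_\xi$ always carries a factor $g$, and $|g|\ls\xi$. The other derivatives of $f$ of order at most three decay in $L^2$. All coefficients are polynomially bounded, except for those containing two derivatives of $g$ or $h$. The latter grow polynomially in $L^2$ on the strips, and they multiply $f_\xi$, which decays in $L^\infty$. This proves the first part of \eqref{class} for $\sigma=3$.

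In either case, the nonlinear terms of \eqref{Vb} now belong to $L^\infty_tL^2_\eta H_x^{\sigma-1}$ with every polynomial weight. The function $V_b+(\overline{u^0}\chi(\eta),0)$ thus solves a heat equation with such a source, zero initial data, and homogeneous Dirichlet and Neumann conditions. Maximal $L^2$ regularity, applied after multiplication by $(1+\eta^2)^n$, gives the second part of \eqref{class}. \qed

\section{Proof of Proposition \ref{PA}}

(1) \emph{The corrector.} The field $\tilde Z^e=Z^0+\de IZ^1$ is bounded in $L^\infty_tH^{\sigma+1/2}$, and its time derivative in $L^2_tH^{\sigma-1/2}$. We have
\[
\vartheta|_{\eta=0}=\overline{(I-1)\Phi^1},\qquad\p_\eta\vartheta=Z_1^0-\overline V+\de\p_yI\Phi^1,\qquad\p_\eta^2\vartheta=\de\p_y\tilde Z_1^e.
\]
The trace inequality \eqref{prod}, integration in $\eta$ and Bernstein's inequality give
\begin{equation}\label{th}
\sum_{i\le2}|\p_\eta^i\vartheta|_{\sigma-1}\ls\de\we^2,\qquad\|J\p_\eta^3\vartheta\|_{L^2_\eta H^{\sigma-1}_x}\ls\de.
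\end{equation}
A translation by $O(\de)$ changes the traces of a function in $H^{\sigma-1/2}$ by $O(\de^\gamma)$ in $H^j(\mathbb T)$. We apply this to $\p_tZ^0$, and to $\p_t\Phi^1$ in $y<1$. Since $\de\p_yI$ is an average of differences of translations, we get
\[
|\p_t\vartheta|_j+|\p_t\p_\eta\vartheta|_j\ls\de^\gamma k(t)\qquad\text{for }\eta\le2,
\]
with $k$ bounded in $L^2(0,T)$. The components of $\mathcal F\phi$ are $J\p_\eta\phi$ and $-\de\p_xJ\phi$, and $\de\p_xJ$ is bounded. Therefore $L_c=\mathcal F(\chi\vartheta)$ satisfies
\begin{equation}\label{Lc}
[L_c]_{\sigma-1}+[\de\nabla L_c]_{\sigma-1}+[\ep\nabla^2L_c]_{\sigma-1}\ls\de,\qquad[\p_tL_c]_j\ls\de^\gamma k(t).
\end{equation}

Part i) follows from \eqref{class}, \eqref{Lc} and Bernstein's inequality. For the normal components we also use $L_2=\int_y^\infty\p_xL_1$ and $Z^0_2|_{y=0}=0$. Part ii) follows from $L(0)=-L_c(0)$. For part iii), write
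\[
E^a=(J-1)Z^0+\de JIZ^1+(J-1)\nabla^\perp(\de\Phi_b)-L_c.
\]
By \eqref{class} and \eqref{tr}, $|V_b|_{\sigma-1/2}\ls\we^{-n}$, so $|(J-1)V_b|\ls\de^{\sigma-1}\we^{-n}$. All other terms are $O(\de)$ in $L^\infty$. In $L^2$, the terms other than $\de JIZ^1$ are $O(\de^{3/2})$, and $\|(JI-1)Z^1\|\ls\de$.

(2) \emph{The inner error.} Let $\R^e=\mathcal N(Z^e)+(\nabla p^a,0)$ and $r=\sigma-3/2$. The error of $\tilde Z^e$ in the ideal equations is
\[
\de\big(B^*(Z^0,IZ^1)-IB^*(Z^0,Z^1)\big)+\de^2B(IZ^1,IZ^1).
\]
The first bracket is the average of $B^*(Z^0-Z^0(\cdot+\xi),Z^1(\cdot+\xi))$ over $\xi\in[0,\de]^2$. By \eqref{prod}, the whole expression is $O(\de^2)$ in $H^r$.

Next, write $JF=\int\mathsf k(a)F_a\,da$, where $F_a=F(x+\de a)$ and $\mathsf k$ is a Schwartz function of integral one. The commutator identity of \cite{CET}, in symmetric form, reads
\[
JB(F,F)-B(JF,JF)=\frac12\iint\mathsf k(a)\mathsf k(a')B(F_a-F_{a'},F_a-F_{a'})\,da\,da'.
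\]
Hence
\begin{equation}\label{cet}
\|JB(F,F)-B(JF,JF)\|_{H^r}\ls\de^2\|F\|_{H^{r+2}}^2.
\end{equation}
We take $F=\tilde Z^e$. Since also $\|\ep\Delta Z^e\|_{H^r}\ls\de^2$, the bound on $\R^e$ follows.

(3) \emph{The error in the layer.} The remaining part of $\R$ is
\[
\R^l=(\p_t-\ep K\Delta)L+B^*(Z^e,L)+B(L,L).
\]
Call a term \emph{acceptable} if its $[\,\cdot\,]_j$ norm is $O(\de^\gamma)$ in $L^2_t$. We use the facts that $H^{\sigma-1}(\mathbb T)$ is an algebra, that it multiplies $H^j(\mathbb T)$, and that
\begin{equation}\label{gain}
|(1-J)f|_j+|\de\p_xJf|_j\ls\de^\gamma|f|_{\sigma-1}.
\end{equation}
The linear terms in $L_c$ are acceptable by \eqref{Lc}. By \eqref{gain} and \eqref{class}, so are $\ep\p_x^2JV_b$ and the normal part $-\de\p_xJ(\p_t-K\p_\eta^2-\ep K\p_x^2)\Phi_b$ of the linear terms.

By \eqref{Za}, each bilinear term is $\pm B(\mathcal F\phi,\mathcal F\phi')$ with $\phi,\phi'\in\{\Phi^m,\vartheta,\Phi_b,\chi\vartheta\}$, and at least one of $\phi,\phi'$ is $\Phi_b$ or $\chi\vartheta$. Its tangential part is $\mathsf b(J\phi,J\phi')$. Its normal part is
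\[
-\de A(\p_\eta J\phi)\p_x^2J\phi'+\de A(\p_xJ\phi)\p_x\p_\eta J\phi'.
\]
By \eqref{class} and \eqref{th}, up to polynomial weights, $(\p_x,\p_\eta)J\phi$ is bounded in $L^\infty_\eta H_x^{\sigma-1}$ and its $\eta$-derivative in $L^2_\eta H_x^{\sigma-1}$. The rapid decay of $\Phi_b$ and $\chi\vartheta$ absorbs all weights. So the normal parts are acceptable by \eqref{gain}.

If $\phi$ is $\vartheta$ or $\chi\vartheta$, the same derivatives of $J\phi$ are $O(\de^\gamma\we^2)$ in $H^j$, by \eqref{th} and \eqref{gain}. So the tangential parts containing $\vartheta$ are acceptable too. What is left is
\[
J(\p_t-K\p_\eta^2)V_b+\mathsf b(J\Phi^m,J\Phi_b)+\mathsf b(J\Phi_b,J\Phi^m)+\mathsf b(J\Phi_b,J\Phi_b).
\]
By \eqref{Vb}, this is a sum of terms of the form
\[
Jf\,Jf'-J(ff')=(J-1)f\,Jf'+f\,(J-1)f'+(1-J)(ff'),
\]
where $f$ is a first derivative and $f'$ a second derivative of $\Phi^m$ or $\Phi_b$, of the kind just described. These terms are acceptable by \eqref{gain}. This proves \eqref{A4}. The frequency localization is clear from \eqref{Za}. \qed

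\begin{thebibliography}{99}
\bibitem{A} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, \emph{Comm. Partial Differential Equations} 14 (1989), 173--230.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{CET} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994), 207--209.
\bibitem{DLN} S. Ding, Z. Lin and D. Niu, Stability of the boundary layer expansion for the 3D plane parallel MHD flow, arXiv:2009.04668.
\bibitem{DLX} S. Ding, Z. Lin and F. Xie, Verification of Prandtl boundary layer ansatz for the steady electrically conducting fluids with a moving physical boundary, arXiv:2001.00324.
\bibitem{GD} D. G\'erard-Varet and E. Dormy, On the ill-posedness of the Prandtl equation, \emph{J. Amer. Math. Soc.} 23 (2010), 591--609.
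\bibitem{GMM} D. G\'erard-Varet, Y. Maekawa and N. Masmoudi, Gevrey stability of Prandtl expansions for 2-dimensional Navier--Stokes flows, \emph{Duke Math. J.} 167 (2018), 2531--2631.
\bibitem{GP} D. G\'erard-Varet and M. Prestipino, Formal derivation and stability analysis of boundary layer models in MHD, \emph{Z. Angew. Math. Phys.} 68 (2017), Art. 76.
\bibitem{G} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, \emph{Comm. Pure Appl. Math.} 53 (2000), 1067--1091.
\bibitem{GN} E. Grenier and T. Nguyen, $L^\infty$ instability of Prandtl layers, \emph{Ann. PDE} 5 (2019), Art. 18.
\bibitem{K} T. Kato, Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary, in \emph{Seminar on Nonlinear Partial Differential Equations}, Springer, 1984, 85--98.
\bibitem{LX} S. Li and F. Xie, Prandtl boundary layer expansion with strong boundary layers for inhomogeneous incompressible magnetohydrodynamics equations in Sobolev framework, arXiv:2306.14387.
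\bibitem{LXY1} C.-J. Liu, F. Xie and T. Yang, MHD boundary layers theory in Sobolev spaces without monotonicity I: Well-posedness theory, \emph{Comm. Pure Appl. Math.} 72 (2019), 63--121; arXiv:1611.05815.
\bibitem{LXY2} C.-J. Liu, F. Xie and T. Yang, Justification of Prandtl ansatz for MHD boundary layer, \emph{SIAM J. Math. Anal.} 51 (2019), 2748--2791; arXiv:1704.00523.
\bibitem{M} Y. Maekawa, On the inviscid limit problem of the vorticity equations for viscous incompressible flows in the half-plane, \emph{Comm. Pure Appl. Math.} 67 (2014), 1045--1128.
\bibitem{MR} N. Masmoudi and F. Rousset, Uniform regularity for the Navier--Stokes equation with Navier boundary condition, \emph{Arch. Ration. Mech. Anal.} 203 (2012), 529--575.
\bibitem{SC} M. Sammartino and R. E. Caflisch, Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space I, II, \emph{Comm. Math. Phys.} 192 (1998), 433--491.
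\bibitem{Se} P. Secchi, On the equations of ideal incompressible magneto-hydrodynamics, \emph{Rend. Sem. Mat. Univ. Padova} 90 (1993), 103--119.
\bibitem{ST} M. Sermange and R. Temam, Some mathematical questions related to the MHD equations, \emph{Comm. Pure Appl. Math.} 36 (1983), 635--664.
\end{thebibliography}

\end{document}
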